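\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\Hor}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\title{Complete null lines without splitting and the second law for lightlike causal horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that in every dimension $n\geq 3$ there is a smooth globally hyperbolic spacetime which obeys the null convergence condition and contains a {\em complete null line} $\eta$, yet contains no totally geodesic null hypersurface. Thus, unlike its timelike counterpart, Galloway's null splitting theorem fails if geodesic completeness is replaced by global hyperbolicity and completeness of the line. Moreover, the horizon $\partial I^-(\eta)$ is smooth and {\em contracts} at every point off $\eta$, so the second law fails classically for the lightlike causal horizons considered by Wall. We also prove that such a contraction forces the visible future of nearby points to have finite volume. This yields the area theorem under the original hypotheses of Hawking and Ellis, answering a question of Chru\'sciel, Delay, Galloway and Howard. In the appendix we show that the companion statement of Hawking and Ellis on trapped surfaces is false.
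\end{abstract}

\section{Introduction}

The Lorentzian splitting theorem says that a spacetime which obeys the timelike convergence condition and contains a timelike line is a metric product. Eschenburg \cite{Esch} proved it assuming both global hyperbolicity and timelike geodesic completeness, and each assumption was soon found to be enough without the other \cite{Gal89,New}. In particular, Galloway \cite{Gal89} showed that in a globally hyperbolic spacetime {\em only the line itself needs to be complete}.

In 2000, Galloway \cite{Gal00} obtained a null analogue: in a null geodesically complete spacetime obeying the null convergence condition, every null line $\eta$ lies in a totally geodesic null hypersurface. His proof compares the two horizons $\partial I^{\pm}(\eta)$. These are Hausdorff closed limits of light cones whose vertices recede along $\eta$ (cf. \cite{GV}), and the sign of their expansion comes from the completeness of the neighbouring generators. Very recently, a version was proved for globally hyperbolic spacetimes in which completeness of all timelike rays, together with a lower Ricci bound, replaces the null hypotheses \cite[Theorem 5.1]{Bar}. To our knowledge, it has remained undecided whether the null analogue of \cite{Gal89} holds, that is, whether completeness of $\eta$ alone is enough.

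The same difficulty arises in horizon thermodynamics. A {\em causal horizon} is the boundary of the past of a future-infinite worldline \cite{GH,JP}. The elementary proof that its area cannot decrease assumes that its generators are complete, an assumption which Jacobson and Parentani \cite{JP} regard as unsatisfactory. Wall \cite{Wall} postulates the generalized second law also for {\em lightlike} worldlines of infinite affine length. He suggests that this case might be reduced to the timelike one by finding a timelike worldline with the same horizon. The classical content of the postulate is that $\partial I^-(\eta)$ does not contract, which is also the inequality needed in Galloway's proof.

Our aim here is to settle both questions in the negative, with a single example in each dimension $n\geq3$ (Theorem \ref{main}). It is globally hyperbolic and contains a complete null line $\eta$, and $\Ric(K,K)>0$ for every null vector $K$ not tangent to $\eta$. Every generator of $\partial I^-(\eta)$ other than $\eta$ has negative expansion, and no timelike curve has infinite length to the future.

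The example is a self-similar perturbation of flat spacetime. The generators of the horizon drift out of an exponentially shrinking tube around $\eta$, and are then blueshifted relative to $\eta$, which makes them incomplete. By itself, this would violate the null convergence condition for rays with large transverse momentum. We repair the violation with a conformal factor which is convex along those rays.

One may then ask whether a black hole horizon can behave in this way. The rigorous area theorem of Chru\'sciel, Delay, Galloway and Howard \cite{CDGH} needs complete generators, a regularity condition on $\mathcal{J}^+$, or causality conditions on the conformal completion (see also \cite{Min15}, and \cite{Min26} for recent cosmological versions). Those authors state that they do not know whether it holds under the original hypotheses of Hawking and Ellis \cite{HE}. As a complement to the example, we prove that it does.

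The paper proceeds as follows. In section \ref{s2} we fix conventions and recall the facts on horizons that we use. In section \ref{s3} we compute the null Ricci curvature of a family of metrics. In sections \ref{s4} and \ref{s5} we select the example from this family, verify the null convergence condition, and determine its causal structure. In section \ref{s6} we turn to conformal boundaries. The appendix answers a related question of Claudel \cite{Cla} on the visibility of trapped surfaces.

No field equations are used anywhere. In particular, the example is not a vacuum solution, and we claim no energy condition for it beyond the null one.

\section{Null lines and horizons}\label{s2}

Throughout this paper, spacetimes are smooth, of signature $(-,+,\dots,+)$ and of dimension $n=k+2\geq3$. For standard causal theory we refer to \cite{HE,ON}.

\medskip
\noindent{\bf Null lines.} The {\em null convergence condition} (NCC) is that $\Ric(K,K)\geq0$ for all null $K$. A {\em null line} is an inextendible achronal null geodesic. Along an affinely parametrized generator of a smooth null hypersurface, the expansion $\theta$ and the null second fundamental form $B$ obey the Raychaudhuri equation
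\begin{equation}\label{ray}
\theta'=-|B|^2-\Ric(K,K),\qquad |B|^2\geq\theta^2/k .
\end{equation}
The hypersurface is {\em totally geodesic} if $B=0$.

\medskip
\noindent{\bf Horizons.} A {\em future horizon} is a closed achronal topological hypersurface ruled by future-inextendible null geodesics. The following facts from \cite{CDGH} are needed only in section \ref{s6}.

Write a future horizon $\Hor$ locally as a graph $t=f$, where $t$ has timelike gradient, and put $\Phi=f-t$. At almost every point of $\Hor$, called an {\em Alexandrov point}, $\Phi$ has a second order Taylor expansion. Its gradient there is future-directed and null. The divergence $\theta_{Al}$ is the trace of its Hessian on the orthogonal complement of $\nabla\Phi$ and $\nabla t$ \cite[Section 2]{CDGH}.

\begin{theorem}[{\cite[Theorem 6.1 and Remark 6.2]{CDGH}}]\label{cdgh}
Let $\Hor$ be a future horizon with $\theta_{Al}\geq0$ almost everywhere. Let $\Sigma_1,\Sigma_2$ be embedded achronal spacelike $C^2$ hypersurfaces, and put $S_a=\Sigma_a\cap\Hor$. If $S_1\subset J^-(S_2)$, then ${\rm Area}(S_1)\leq{\rm Area}(S_2)$.
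\end{theorem}

When this conclusion holds, we say that $\Hor$ {\em obeys the area theorem}.

\section{A family of conformally Kundt metrics}\label{s3}

Let $M=\R\times(-\frac12,\infty)\times\R^k$, with coordinates $(s,z,x)$. The symbols $\nabla$, $\dv$, $\Delta$ and $|\cdot|$ refer to the Euclidean variable $x$. Given a gradient vector field $X(x)$ and functions $G(z,x)$ and $w(z,x)>0$, we set
\begin{equation}\label{metric}
\hat g=2\,ds\,dz-2G\,ds^2+|dx-X\,ds|^2,\qquad g=e^{-2s}w^{-2}\,\hat g .
\end{equation}
We time-orient $M$ by declaring the null vector $-\partial_z$ to be future-directed. Every other future null direction is spanned by exactly one vector
\[
K=\partial_s+(X+p)\cdot\partial_x+\left(G-\tfrac12|p|^2\right)\partial_z,\qquad p\in\R^k .
\]

\begin{lemma}\label{curv}
The following statements hold for $g$.
\begin{enumerate}[label=(\roman*)]
\item When parametrized by $s$, the null geodesics not tangent to $\partial_z$ solve
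\begin{equation}\label{flow}
\dot x=X+p,\qquad \dot z=G-\tfrac12|p|^2,\qquad \dot p=-\nabla G+G_z\,p-(\nabla X)p .
\end{equation}
An affine parameter is given by $\dot\lambda=w^{-2}\exp\int(G_z-2)\,ds$.
\item $\Ric(\partial_z,\partial_z)=k\,w_{zz}/w$, and $\Ric(K,K)=kQ(z,x,p)$, where
\begin{equation}\label{Q}
Q=1-G_z+\frac{G_z\dv X-\frac12\Delta|X|^2}{k}+\mathcal{L}G+\frac{\ddot w+(2-G_z)\dot w}{w}.
\end{equation}
Here the dots denote derivatives along \eqref{flow}, and
\[
\mathcal{L}G:=\frac1k\left(\Delta G-2p\cdot\nabla G_z+G_{zz}|p|^2\right).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $X=-\nabla S$ and $y=z+S(x)$. Then $\hat g$ takes the Kundt form
\[
\hat g=2\,ds\,dy-2F\,ds^2+|dx|^2,\qquad F(y,x)=G(y-S(x),x)-\tfrac12|X|^2 .
\]
Its geodesic equations include $s''=-F_y s'^2$ and $x''=-s'^2\nabla F$. Its non-vanishing Ricci components are
\[
R_{ss}=\Delta F+2FF_{yy},\qquad R_{sy}=-F_{yy},\qquad R_{si}=-F_{yi}.
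\]
Hence $q:=\dot x=X+p$ satisfies $\dot q=-\nabla F+F_yq$, and
\[
\Ric_{\hat g}(K,K)=\Delta F-2q\cdot\nabla F_y+F_{yy}|q|^2 .
\]
By the chain rule, $F_y=G_z$ and
\begin{gather*}
\nabla F=\nabla G+G_zX-(\nabla X)X,\qquad \nabla F_y=\nabla G_z+G_{zz}X,\\
\Delta F=\Delta G+2X\cdot\nabla G_z+G_{zz}|X|^2+G_z\dv X-\tfrac12\Delta|X|^2 .
\end{gather*}
Substituting gives \eqref{flow} and $\Ric_{\hat g}(K,K)=G_z\dv X-\frac12\Delta|X|^2+k\mathcal{L}G$.

Finally, $g=\omega^{-2}\hat g$ with $\omega=e^sw$. Affine parameters are therefore related by $d\lambda=\omega^{-2}d\hat\lambda$, and on null vectors $\Ric_g=\Ric_{\hat g}+k\,\omega^{-1}{\rm Hess}_{\hat g}\,\omega$. The Hessian equals $\ddot\omega-G_z\dot\omega$ on $K$ and $\omega_{zz}$ on $\partial_z$, and the result follows.
\end{proof}

\section{The example I: the null convergence condition}\label{s4}

For $X=x$, $G=2z$ and $w=1$, the metric $g$ is flat and $Q=0$. We shall perturb these data. Throughout this section $z\geq-\frac12$, $0<\gamma\leq\frac18$, $\Lambda=10^{-3}$, and
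\[
\rho=|x|^2,\qquad R_0=1+\Lambda\rho,\qquad R=R_0+z,\qquad \varphi=R^{-\gamma},\qquad P=|p|/\sqrt R .
\]
Note that $|z|\leq R$, $\Lambda\rho\leq R$, $R\geq R_0/2$ and $\varphi\leq1.1\,R_0^{-\gamma}$.

Fix a smooth radial function $u$, supported in the unit ball of $\R^k$ and equal to $\frac12|x|^2$ near $0$. Given constants $0<\delta\leq1$ and $A>0$, put
\begin{gather*}
U(x)=\delta^2u(x/\delta),\qquad \chi=\frac{\rho}{\rho+\delta^2},\\
j(\rho)=\gamma\chi\left(\tfrac23R_0^{-\gamma}+AR_0^{-1/4}\right),\qquad \xi(\rho)=-\int_0^\rho j(t)\frac{dt}{t}.
\end{gather*}
The smooth function $\xi$ decreases from $0$ to a finite limit $-d$. Given also a smooth function $b(z)$ with $b(0)=0$, our data are
\begin{equation}\label{data}
\begin{gathered}
X=(1+\eps\xi)\,x,\qquad G=2z+\eps h,\qquad w=1+\eps\psi,\\
h=z(\varphi-1)+\gamma\,b(z)U(x),\qquad \psi=160(\varphi-1).
\end{gathered}
\end{equation}
We shall choose $b,\delta,A,\gamma,\eps$ in this order.

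Write $X_1=\xi x$. The first three terms of \eqref{Q} add up exactly to
\begin{equation}\label{QN}
\eps\sigma+\frac{\eps^2}{k}\left(h_z\dv X_1-\tfrac12\Delta|X_1|^2\right),
\end{equation}
where
\[
\sigma=\frac{2\dv X_1-\Delta(\rho\xi)}{k}=2j+\frac4k\,\rho j' .
\]
Since $\chi$ is increasing and $\rho\,\partial_\rho R_0^{-a}\geq-aR_0^{-a}$ for $a>0$, we have
\begin{equation}\label{sigma}
\sigma\geq\gamma\chi\left(R_0^{-\gamma}+AR_0^{-1/4}\right).
\end{equation}
Thus $Q=\eps Q_1+\eps^2Q_2$, where $Q_2$ depends smoothly on small $\eps$, and
\[
Q_1=\sigma+\mathcal{L}h+\ddot\psi .
\]
In this formula, and in the next two lemmas, dots refer to the unperturbed flow $\dot x=x+p$, $\dot z=2z-\frac12|p|^2$, $\dot p=p$.

\begin{lemma}\label{base}
There are constants $\ell,C_0$, independent of $\gamma$, such that
\[
\mathcal{L}\big(z(\varphi-1)\big)+\ddot\psi\ \geq\ \gamma\left[\varphi\left(P^4+\frac{P^2}{R}\right)-D\right],
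\]
where the function $D(z,x)$ satisfies
\begin{enumerate}[label=(\alph*)]
\item $D\leq\frac23R_0^{-\gamma}+C_0/R_0$ everywhere;
\item $D\leq\ell z+C_0(z^2+\rho)$ for $|z|\leq\frac12$ and $\rho\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $e=-\frac12|p|^2+2\Lambda\,x\cdot p$. Then
\[
\dot R=2(R-1)+e,\qquad \ddot R=4(R-1)+4e+2\Lambda|p|^2,
\]
and so
\[
\dot R^2-R\ddot R=e^2-4e-4(R-1)-2\Lambda R|p|^2 .
\]
We have $e^2\geq\frac18|p|^4-4\Lambda R|p|^2$ and $-4e\geq|p|^2-16\Lambda^2\rho\geq|p|^2-\Lambda\rho$. Since $\ddot\varphi=\gamma\varphi R^{-2}\big((1+\gamma)\dot R^2-R\ddot R\big)$, it follows that
\[
\frac{\ddot\psi}{\gamma\varphi}\geq160\left(\frac{P^4}{8}+\frac{P^2}{R}-6\Lambda P^2-\frac{4z+5\Lambda\rho}{R^2}\right).
\]
Next, $h_0=z(\varphi-1)$ satisfies
\[
\frac{\partial_z^2h_0}{\gamma\varphi}\geq-\frac4R,\qquad
\frac{|\nabla\partial_zh_0|}{\gamma\varphi}\leq\frac{6\Lambda|x|}{R},\qquad
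\frac{\Delta h_0}{\gamma\varphi}=\frac zR\left(-2k\Lambda+4(1+\gamma)\frac{\Lambda^2\rho}{R}\right).
\]
Using $12\Lambda|x||p|\leq|p|^2+36\Lambda^2\rho$, we get
\[
\frac{\mathcal{L}h_0}{\gamma\varphi}\geq-5P^2-\frac{2\Lambda z+44\Lambda^2\rho}{R}.
\]
The terms containing $P$ in the two estimates add up to at least $20P^4+(160/R-6)P^2$. This is at least $P^4+P^2/R$ if $R\leq26$. It is at least $P^4+P^2/R-\frac12$ in any case, since $19P^4-6P^2\geq-\frac9{19}$. We may therefore take
\[
D=\varphi\left(\tfrac12\mathbf{1}_{\{R>26\}}+\frac{640z+800\Lambda\rho}{R^2}+\frac{2\Lambda z+44\Lambda^2\rho}{R}\right).
\]
Then $D\leq\varphi\,(0.55+1440/R)$, which gives (a). Taylor's formula gives (b), with $\ell=640+2\Lambda$.
\end{proof}

To measure the size of $Q$, we introduce
\[
m=R_0^{-\gamma}+\varphi P^4,\qquad r^2=z^2+\rho+|p|^2 .
\]

\begin{lemma}\label{first}
One can choose $b,\delta,A,\gamma$, with $b$ constant on $[1,\infty)$, so that $\frac12<d<1$ and, for some $c_0>0$,
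\[
Q_1\geq c_0\,m\,\min\{1,r^2\}.
\]
\end{lemma}

\begin{proof}
We proceed in three steps.

\smallskip
\noindent{\em Step 1: the region $|x|\leq\delta$.} Choose $b$ with $b(0)=0$, constant on $[1,\infty)$, and such that
\[
b\geq\ell z+(C_0+1)z^2\ \text{ on }[-\tfrac12,\tfrac12],\qquad b\geq C_0+2\ \text{ on }[\tfrac12,\infty).
\]
By Lemma \ref{base}, $b-D\geq\min\{1,z^2\}-C_0\rho$ for $\rho\leq1$.

In this step $C$ denotes constants independent of $\delta$, $A$ and $\gamma$. For $|x|\leq\delta$ we have $\rho\leq2\delta^2\chi$, and
\[
|\Delta U/k-1|\leq C\chi,\qquad |\nabla U|\leq C\delta\sqrt\chi,\qquad |U|\leq C\delta^2 .
\]
Therefore
\[
\mathcal{L}(bU)=\frac{b\,\Delta U-2b'\,p\cdot\nabla U+b''U|p|^2}{k}\ \geq\ b-C\chi-C\delta|p|^2\,\mathbf{1}_{\{z\leq1\}} .
\]
Where $z\leq1$ we have $R\leq3$, so $\varphi P^2/R\geq|p|^2/11$. Fix $\delta$ so small that $C\delta\leq\frac1{22}$. By \eqref{sigma}, $\sigma\geq\frac12\gamma A\chi$ in this region. Hence, for all large $A$,
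\[
Q_1/\gamma\ \geq\ \varphi P^4+\tfrac1{22}|p|^2\,\mathbf{1}_{\{z\leq1\}}+\min\{1,z^2\}+\chi .
\]
As $\chi\geq\rho/2$, this gives the required bound for $|x|\leq\delta$.

\smallskip
\noindent{\em Step 2: the region $|x|\geq\delta$.} Here $U=0$, $\chi\geq\frac12$ and $1-\chi\leq1/R_0$. By \eqref{sigma} and Lemma \ref{base}(a),
\[
Q_1/\gamma\ \geq\ \varphi P^4+\tfrac13R_0^{-\gamma}+\tfrac A2R_0^{-1/4}-(C_0+1)R_0^{-1}.
\]
This is at least $m/3$ once $A\geq2(C_0+1)$. Fix $A$ large enough for both steps.

\smallskip
\noindent{\em Step 3.} The choices made so far work for every $\gamma\in(0,\frac18]$. Now
\[
d=\gamma\int_0^\infty\left(\tfrac23R_0^{-\gamma}+AR_0^{-1/4}\right)\frac{d\rho}{\rho+\delta^2}\ \longrightarrow\ \tfrac23\qquad\text{as }\gamma\to0,
\]
so it suffices to fix $\gamma$ small.
\end{proof}

From now on all parameters except $\eps$ are fixed, and constants may depend on them.

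\begin{proposition}\label{ncc}
For all sufficiently small $\eps>0$ we have $w_{zz}>0$ and $Q\geq0$, with $Q=0$ only at $(z,x,p)=(0,0,0)$.
\end{proposition}

\begin{proof}
Clearly $w_{zz}=160\,\eps\varphi_{zz}>0$. We estimate $Q_2$ in two ways, uniformly for small $\eps$.

\smallskip
\noindent{\em Claim 1: $Q_2=d(1-d)+O(m)$.}\\
The functions $\xi+d$, $\rho\xi'$, $\rho^2\xi''$ and $h_z+1$ are all $O(R_0^{-\gamma})$; for the last one, recall that $U$ has compact support. Hence the coefficient of $\eps^2$ in \eqref{QN} is $d-d^2+O(R_0^{-\gamma})$. The term $\mathcal{L}G=\eps\mathcal{L}h$ does not contribute to $Q_2$.

It remains to treat the last term of \eqref{Q}. We have
\[
h=O(R),\qquad |\nabla h|+|X_1|=O(\sqrt R),\qquad |h_z|+|\nabla X_1|=O(1).
\]
So $\dot R$ and $\ddot R$, computed along \eqref{flow}, are $O(R+|p|^2)$, and they differ from their unperturbed values by $\eps\,O(R+|p|^2)$. Also $2-G_z$ and $w-1$ are $O(\eps)$, and the first two derivatives of $R\mapsto R^{-\gamma}$ are $O(\varphi/R)$ and $O(\varphi/R^2)$. This term therefore contributes $O\big(\varphi(1+P^2)^2\big)=O(m)$ to $Q_2$.

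\smallskip
\noindent{\em Claim 2: $Q_2=O(r^2)$ for $r\leq1$.}\\
By compactness, it suffices to show that $Q_2$ and its first derivatives vanish at the origin. The derivatives in $x$ and $p$ vanish because $Q$ is even in $(x,p)$. On the axis $x=p=0$, the expression \eqref{QN} vanishes, since $X_1=O(|x|^3)$. There $\dot w=w_zG$, $\ddot w=w_{zz}G^2+w_zG_zG$ and $G=2z+O(z^2)$, so
\[
Q(z,0,0)=\frac{\eps}{k}\Delta h(z,0)+\frac{w_{zz}G^2+2w_zG}{w}=\eps\left(\frac1k\Delta h(z,0)+4\psi_z(0,0)\,z\right)+O(z^2).
\]
The terms of order at most one in $z$ are linear in $\eps$, which proves the claim.

\smallskip
Now we apply Lemma \ref{first}. For $r\geq1$, Claim 1 and $d(1-d)>0$ give $Q\geq\eps(c_0-C\eps)m$. For $r\leq1$ the weight $m$ is bounded below by a positive constant, and Claim 2 gives $Q\geq\eps(c_1-C\eps)r^2$ with $c_1>0$.
\end{proof}

\section{The example II: causal structure}\label{s5}

Throughout this section, $g$ is given by \eqref{metric} and \eqref{data}. We take $\eps$ so small that Proposition \ref{ncc} applies and
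\begin{equation}\label{small}
w\geq\tfrac12,\qquad \tfrac12\leq1+\eps\xi\leq1,\qquad 1\leq G/z\leq3 .
\end{equation}
The last condition can be met because $b(0)=0$ and $b$ is bounded, so that $|h|\leq C|z|$. Put
\[
\eta(s)=(s,0,0),\qquad \Hor=\{z=0\}.
\]
Along any future-directed causal curve we have $s'\geq0$ and
\begin{equation}\label{causal}
|x'-Xs'|^2\leq2s'(Gs'-z').
\end{equation}
Where $s'=0$, the curve has $x'=0$ and $z'<0$. In all cases $z'\leq Gs'$, strictly so for timelike curves.

\begin{lemma}\label{gh}
$(M,g)$ is globally hyperbolic, $\Hor$ is achronal, and $I^-(\eta)=\{z>0\}$.
\end{lemma}

\begin{proof}
Since $z'\leq3|z|s'$, the function $2s-\arctan z$ has positive derivative along all future-directed causal vectors. So $(M,g)$ is stably causal.

Consider the causal curves from $(s_1,z_1,x_1)$ to $(s_2,z_2,x_2)$. On them $s_1\leq s\leq s_2$, and $z$ is bounded above by Gronwall's inequality. Since $z$ is non-increasing wherever $z\leq0$, we also have $z\geq\min\{z_2,0\}>-\frac12$. By \eqref{causal} and the Cauchy--Schwarz inequality, $\int|x'-Xs'|$ is then uniformly bounded. As $|X|\leq|x|$, Gronwall's inequality bounds $x$. Causal diamonds are therefore relatively compact, and hence compact by the limit curve lemma.

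A future-directed timelike curve which starts in $\{z\leq0\}$ has $z<0$ from then on. Thus $\Hor$ is achronal and $I^-(\eta)\subset\{z>0\}$.

Conversely, take a point with $z>0$. If $x=0$, we reach $\eta$ by following $-\partial_z$. If $x\neq0$, follow the null curve $\dot x=X$, $\dot z=G$. Along it $z$ and $\rho$ tend to infinity, and
\[
\frac{d}{ds}\log z\to2-\eps,\qquad \frac{d}{ds}\log\rho\to2-2d\eps .
\]
Since $d>\frac12$, we arrive at a point $(s_1,z_1,x_1)$ with $z_1>2|x_1|^2$. Continue with the null curve given by $x(s_1+t)=(1-t)x_1$, $0\leq t\leq1$. It has $|p|\leq2|x_1|$, so $\dot z\geq-2|x_1|^2$ as long as $z\geq0$. It therefore reaches $x=0$ with $z>0$. We conclude that the open set $\{z>0\}$ lies in $J^-(\eta)$, and hence in $I^-(\eta)$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{main}
For every $n\geq3$ there are a smooth, globally hyperbolic, $n$-dimensional spacetime $(M,g)$ and a complete null line $\eta$ in it with the following properties.
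\begin{enumerate}[label=(\roman*)]
\item $\Ric(K,K)\geq0$ for all null $K$, with equality only if $K$ is tangent to $\eta$. Moreover, $M$ contains no totally geodesic null hypersurface.
\item $\partial I^-(\eta)$ is a smooth null hypersurface containing $\eta$, and its expansion is negative at every point off $\eta$. The area of any ball in a cross-section decreases strictly along the generators, and tends to zero.
\item Every future-directed timelike curve issuing from a point of $M$ has finite length.
\end{enumerate}
\end{theorem}

\begin{proof}
The constant $(z,x,p)=(0,0,0)$ solves \eqref{flow}, and there $G_z=2$ and $w=1$. By Lemma \ref{curv}(i), $\eta$ is a null geodesic with affine parameter $s\in\R$. It is achronal by Lemma \ref{gh}, so it is a complete null line.

\smallskip
(i) The first assertion follows from Lemma \ref{curv}(ii) and Proposition \ref{ncc}. By \eqref{ray}, $\Ric(K,K)$ vanishes along all generators of a totally geodesic null hypersurface. They would all have to lie in $\eta$, which is impossible.

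\smallskip
(ii) By Lemma \ref{gh}, $\partial I^-(\eta)=\Hor$. Since $G(0,x)=0$, this is a null hypersurface, whose generators are the solutions of \eqref{flow} with $z=0$ and $p=0$. The sections $s={\rm const}$ carry the metric $e^{-2s}w^{-2}|dx|^2$. The expansion with respect to $s$ is therefore
\[
\dv X-k\,(1+\dot w/w),
\]
which tends to $0$ as $x\to0$.

On a generator other than $\eta$, we have $x\to0$ exponentially as $s\to-\infty$. Since $G_z-2=O(\rho)$ on $\Hor$, the derivative $\dot\lambda$ has a positive limit as $s\to-\infty$, and so the affine expansion tends to $0$. By \eqref{ray} and (i), it is strictly decreasing. Hence it is negative everywhere.

Finally, $\frac{d}{ds}\log|x|\to1-d\eps<1$ as $s\to+\infty$. So the generators through a bounded set remain in a ball of radius $o(e^s)$, whose area tends to $0$.

\smallskip
(iii) Put $\nu=2-\eps/2$. Since $\varphi\leq(1+z)^{-\gamma}$, we have $G\leq\nu z+C$ on $M$. Parametrize the curve by $s\geq s_0$. Its length is at most
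\[
2\int e^{-s}\sqrt{2(G-\dot z)}\,ds\ \leq\ 2\sqrt2\left(\int e^{-\eps s/2}ds\right)^{1/2}\left(\int e^{-\nu s}(\nu z+C-\dot z)\,ds\right)^{1/2}.
\]
The last integrand equals $Ce^{-\nu s}-\frac{d}{ds}(e^{-\nu s}z)$, and $z>-\frac12$. Both integrals are thus finite.
\end{proof}

\begin{remark}
{\em Let us spell out what this means for the questions in the Introduction.
\begin{enumerate}[label=(\arabic*)]
\item By (i), the null analogue of \cite{Gal89} fails, even locally around $\eta$.
\item By (ii), the area of the causal horizon of a complete lightlike worldline can decrease under the NCC and global hyperbolicity. By (iii), this horizon is not that of any timelike worldline of infinite length, so the reduction suggested in \cite{Wall} is impossible in general. The expansion is non-negative on $\eta$ itself, as the usual focusing argument requires.
\item The generators other than $\eta$ are future-incomplete, and they end at curvature singularities. Indeed, along them $Q\geq\eps^2d(1-d)$ eventually, while $\dot\lambda\to0$. Hence $\Ric(K,K)\to\infty$ in the affine normalization.
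\end{enumerate}}
\end{remark}

\section{Conformal boundaries and the area theorem}\label{s6}

In this section $(M,g)$ is again an arbitrary spacetime. We show that a horizon can contract only if the visible future of nearby points has finite volume. The starting point is Hawking's deformation of the horizon, in the form given in \cite[Section 4]{CDGH}. Condition (c) below, which replaces the completeness of a generator, is a relative version of Garc\'{\i}a-Heveling's volume completeness \cite{GHev}.

\begin{theorem}\label{volume}
Let $V=I^-(V)$ be a past set whose boundary is a future horizon. Suppose that
\begin{enumerate}[label=(\alph*)]
\item the NCC holds on $V$;
\item $J^-(y)$ is closed in $M$ for all $y\in V$;
\item $I^+(x)\cap V$ has infinite volume for all $x\in V$.
\end{enumerate}
Then $\partial V$ obeys the area theorem.
\end{theorem}

\begin{proof}
By Theorem \ref{cdgh}, it suffices to exclude an Alexandrov point $x$ with $\theta_{Al}(x)<0$. Suppose that $x$ is such a point. In the notation of section \ref{s2}, $V=\{\Phi>0\}$ near $x$. Let $T$ be the level set of $t$ through $x$, and $N$ its future unit normal.

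Let $\Psi$ be the second order Taylor polynomial of $\Phi|_T$ at $x$, plus a small positive multiple of the squared coordinate distance to $x$. Put $E=\nabla\Psi/|\nabla\Psi|$, the gradient being taken in $T$. Let $\Theta$ be the expansion of the level sets of $\Psi$ with respect to the null normal $L=N+E$. Then $\Theta(x)$ is as close as we like to a positive multiple of $\theta_{Al}(x)$. So there is a small closed ball $B\subset T$ about $x$ on which $d\Psi\neq0$ and $\Theta\leq-\kappa<0$, and such that $\Psi>0$ on $(\overline V\cap B)\setminus\{x\}$.

Let $\mu>0$ be a lower bound for $\Psi$ on $\overline V\cap\partial B$. Moving slightly from $x$ in the direction $E$, we find $x'\in V\cap B$ with $\Psi(x')<\mu$.

Now take $y\in I^+(x')\cap V$. The set $J^-(y)\cap B$ is compact, contains $x'$ and lies in $V$. Hence $\Psi$ attains its minimum on this set at an interior point $q$ of $B$. Let $Z$ be the level set of $\Psi$ through $q$ in the interior of $B$. No timelike curve joins $Z$ to $y$, since $I^-(y)$ is open and $\Psi$ is minimal at $q$.

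If $q\neq y$, then by \cite[Theorem 10.51]{ON} a causal curve from $q$ to $y$ is a null geodesic $\alpha$ normal to $Z$, with no focal points before $y$. Its initial direction is not $N-E$, for then $I^-(y)$ would contain points of $B$ with smaller $\Psi$. In every case, therefore, $y=\exp_q(\lambda L(q))$ for some $\lambda\geq0$.

Consider the map $(q,\lambda)\mapsto\exp_q(\lambda L(q))$. Its differential takes $\partial_\lambda$ to $\alpha'$. It takes $E$ and an orthonormal basis of $T_qZ$ to Jacobi fields $J_0$ and $J_1,\dots,J_k$, respectively. These arise from variations through null geodesics, so $g(J_0,\alpha')\equiv1$ and $g(J_i,\alpha')\equiv0$ for $i\geq1$. The absolute value of the Jacobian is thus
\[
\mathcal{A}=\big(\det g(J_i,J_j)_{1\leq i,j\leq k}\big)^{1/2}.
\]
Since $\alpha\subset V$, equation \eqref{ray} shows that $\mathcal{A}^{1/k}$ is concave up to $y$. Its initial value is $1$ and its initial slope is at most $-\kappa/k$. Hence $\lambda\leq k/\kappa$ and $\mathcal{A}\leq1$ at $y$. The area formula now gives
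\[
{\rm Vol}\big(I^+(x')\cap V\big)\leq\frac k\kappa\,{\rm Vol}_T(B),
\]
which contradicts (c).
\end{proof}

In the example of Theorem \ref{main}, conditions (a) and (b) hold for $I^-(\eta)$, so it is (c) that fails. At a conformal boundary, (c) is automatic.

Let $\bar M$ be a manifold with boundary whose interior is $M$. Suppose that $\Omega^2g$ extends to a smooth Lorentzian metric on $\bar M$, where $\Omega\in C^\infty(\bar M)$ is positive on $M$ and zero on $\partial\bar M$. Given $\mathcal{J}^+\subset\partial\bar M$, let $V$ be the set of points of $M$ which are joined to $\mathcal{J}^+$ by a future-directed timelike curve of $\bar M$ lying in $M$ except for its endpoint. Then $\partial V$ is the {\em event horizon}. It is a future horizon \cite[p.~312]{HE}.

\begin{corollary}\label{he}
Suppose that the NCC holds on $V$, and that $\mathcal{J}^+$ lies in the closure in $\bar M$ of $D^+(S)$, for some closed achronal set $S\subset M$. Then $\partial V\cap I^+(S)$ obeys the area theorem.
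\end{corollary}

\begin{proof}
We apply Theorem \ref{volume} to $V\cap I^+(S)$ in the spacetime $I^+(S)$. Let $y\in V\cap I^+(S)$ be joined to $o\in\mathcal{J}^+$. Straight segments in a boundary chart show that $I^+(y)$ contains all points of $M$ sufficiently close to $o$.

In particular, $I^+(y)$ meets $D^+(S)$. So $y$ lies in $I^+(S)\cap I^-(D^+(S))$, which is an open subset of $D^+(S)$. Hence $J^-(y)\cap J^+(S)$ is compact \cite[Proposition 6.6.6]{HE}, and (b) follows.

The past timelike cone at $o$ meets the closed half-space of inward vectors, and hence also the open one. So $I^+(y)\cap V$ contains a truncated open coordinate cone with vertex $o$. On this cone $\Omega$ is at most a constant times the coordinate distance to $o$. Therefore $\int\Omega^{-n}$ diverges there, which is (c).
\end{proof}

The hypotheses of Corollary \ref{he} are weaker than those of \cite[Proposition 9.2.7]{HE}, so this answers the question raised in \cite[Section 1]{CDGH}. It also shows that $\Hor$-regularity of $\mathcal{J}^+$ can be dropped from \cite[Theorem 1.1(a)]{CDGH}.

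\section{Appendix: visible trapped surfaces}

As observed in \cite{CDGH}, the proof of \cite[Proposition 9.2.1]{HE} would supply the regularity of $\mathcal{J}^+$ used there, but that proof has a gap. The proposition concerns weakly asymptotically simple and empty spacetimes which obey the NCC and are future asymptotically predictable from $S$. It asserts that no closed trapped surface in $D^+(S)$ is visible from $\mathcal{J}^+$.

Claudel \cite{Cla} proved it under stronger hypotheses. She also described the causal structure that a counterexample should have, leaving open whether it is compatible with the NCC. We show that it is.

\begin{proposition}
There is a globally hyperbolic four-dimensional spacetime obeying the NCC, weakly asymptotically simple and empty in the sense of \cite{HE}, which contains a closed trapped surface visible from $\mathcal{J}^+$.
\end{proposition}

\begin{proof}
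Let $g_E=-dt^2+d\vartheta^2+\sin^2\vartheta\,g_{S^2}$ be the metric of the Einstein cylinder. Let $M$ be the diamond $|t|+\vartheta<3\pi/2$, which is globally hyperbolic. The functions
\[
a_1=\cos t,\qquad a_2=\tfrac18(\sin|t|+\cos\vartheta)
\]
are nowhere both non-positive on $M$. Indeed, $a_1>0$ for $|t|<\pi/2$, and $a_2>0$ for $|t|\geq\pi/2$.

Choose a smooth convex function $f$ with $f(\tau)=1$ for $\tau\leq\frac12$ and $f(\tau)=\tau$ for $\tau\geq2$. Put $\omega=a_1f(a_2/a_1)$ where $a_1>0$, and $\omega=a_2$ elsewhere. Then $\omega=\cos t$ for $|t|\leq\pi/3$, and $\omega$ is smooth and positive on $M$. Let $g=\omega^{-2}g_E$.

Along null geodesics of $g_E$ parametrized by $t$, we have $\Ric_g(K,K)=2(\ddot\omega+\omega)/\omega$, and $\ddot a_i+a_i=0$ for $t\neq0$. Since $\omega$ is locally convex and homogeneous of degree one in $(a_1,a_2)$, the NCC follows.

The regions $\pm t>\pi/2$ are isometric to the half-spaces $\pm x^0>0$ of Minkowski spacetime. They contain full neighbourhoods of its $\mathcal{J}^\pm$, so $M$ is weakly asymptotically simple and empty. The slice $S=\{t=-\pi/3\}$ is a Cauchy surface, so $M$ is future asymptotically predictable from $S$.

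For $|t|\leq\pi/3$ the area radius is $\sin\vartheta/\cos t$. It decreases along both future null normals of the sphere $t=-\pi/4$, $\vartheta=\pi/2$, which is therefore trapped. The chronological future of this sphere in the cylinder contains all of $\mathcal{J}^+=\{t+\vartheta=3\pi/2,\ 0<\vartheta<\pi\}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CDGH} P.T. Chru\'sciel, E. Delay, G.J. Galloway and R. Howard, Regularity of horizons and the area theorem, {\em Ann. Henri Poincar\'e} {\bf 2} (2001), 109--178.

\bibitem{Cla} C.-M. Claudel, Black holes and closed trapped surfaces: a revision of a classic theorem, arXiv:gr-qc/0005031.

\bibitem{Esch} J.-H. Eschenburg, The splitting theorem for space-times with strong energy condition, {\em J. Differential Geom.} {\bf 27} (1988), 477--491.

\bibitem{Gal89} G.J. Galloway, The Lorentzian splitting theorem without the completeness assumption, {\em J. Differential Geom.} {\bf 29} (1989), 373--387.

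\bibitem{Gal00} G.J. Galloway, Maximum principles for null hypersurfaces and null splitting theorems, {\em Ann. Henri Poincar\'e} {\bf 1} (2000), 543--567.

\bibitem{GV} G.J. Galloway and C. Vega, Achronal limits, Lorentzian spheres, and splitting, {\em Ann. Henri Poincar\'e} {\bf 15} (2014), 2241--2279.

\bibitem{GHev} L. Garc\'{\i}a-Heveling, Volume singularities in general relativity, {\em Lett. Math. Phys.} {\bf 114} (2024).

\bibitem{GH} G.W. Gibbons and S.W. Hawking, Cosmological event horizons, thermodynamics, and particle creation, {\em Phys. Rev. D} {\bf 15} (1977), 2738--2751.

\bibitem{HE} S.W. Hawking and G.F.R. Ellis, {\em The Large Scale Structure of Space-Time}, Cambridge University Press, 1973.

\bibitem{JP} T. Jacobson and R. Parentani, Horizon entropy, {\em Found. Phys.} {\bf 33} (2003), 323--348.

\bibitem{Min15} E. Minguzzi, Area theorem and smoothness of compact Cauchy horizons, {\em Commun. Math. Phys.} {\bf 339} (2015), 57--98.

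\bibitem{Min26} E. Minguzzi, Volume and area theorems for cosmological spacetimes via the Cauchy Busemann function, arXiv:2611.38933.

\bibitem{New} R.P.A.C. Newman, A proof of the splitting conjecture of S.-T. Yau, {\em J. Differential Geom.} {\bf 31} (1990), 163--184.

\bibitem{ON} B. O'Neill, {\em Semi-Riemannian Geometry with Applications to Relativity}, Academic Press, 1983.

\bibitem{Wall} A.C. Wall, The generalized second law implies a quantum singularity theorem, {\em Class. Quantum Grav.} {\bf 30} (2013), 165003.

\bibitem{Bar} {\em Proof of Bartnik's cosmological splitting conjecture}, preprint, arXiv:2612.21104.

\end{thebibliography}

\end{document}
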